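\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[The additive free limit theorem]{A short proof of the additive free limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using a quadratic error bound for the Voiculescu transform, we give a short
proof of the theorem of Chistyakov and G\"otze on the weak convergence of
free convolutions in an arbitrary infinitesimal triangular array.
\end{abstract}

\maketitle

\section{Introduction}

Sums of many small free random variables converge under the same conditions
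as sums of independent ones, although the limit laws differ. Bercovici and
Pata proved this for identically distributed summands \cite{BP99}. They also
showed that every limit of a general infinitesimal array is freely infinitely
divisible \cite{BP00}. The convergence criterion for general arrays is due to
Chistyakov and G\"otze \cite{CG}, whose proof uses subordination functions and
symmetrization. Bercovici and Wang \cite{BW} found a proof without
subordination, which is the simplest one known to us. It starts from an
asymptotic formula of \cite{BP99} with a relative error $o(1)$, and much of it
is spent on adding up these errors, both at a fixed point and uniformly near
infinity.

In this paper we replace that analysis by one inequality. In the classical
theory one passes from a convolution to its accompanying infinitely divisible
law by means of the bound $|\log(1+w)-w|\le|w|^2$ for $|w|\le1/2$. The
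Voiculescu transform obeys a bound of the same kind, which follows in a few
lines from the contraction principle. The error is quadratic and is uniform on
an unbounded cone, so it can be summed by the triangle inequality. The
resulting estimate gives both halves of the criterion and the infinite
divisibility of the limits. From free probability we use only the definition
and additivity of the Voiculescu transform, and the L\'evy--Khintchine formula
in terms of which the theorem is stated.

Section~2 states the results and compares the argument with the earlier ones.
Section~3 contains three auxiliary lemmas, and the limit theorem is proved in
Section~4.

\section{Results}

Let $\M$ be the set of Borel probability measures on $\R$ and let $\C^+$ be the
open upper half-plane. Weak convergence of finite measures means convergence of
the integrals of all bounded continuous functions. For $\mu\in\M$ and
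$z\in\C^+$ put
$$
G_\mu(z):=\int_\R\frac{\mu(du)}{z-u},\qquad
g_\mu(z):=zG_\mu(z)-1=\int_\R\frac{u}{z-u}\,\mu(du),
$$
and for $\lambda,\beta>0$ put
$\Gamma_{\lambda,\beta}:=\{x+iy:|x|<\lambda y,\ y>\beta\}$.

We recall the standard description of the free convolution $\boxplus$, due to
Voiculescu \cite{V} for compact supports, to Maassen \cite{Ma} for finite
variance, and to Bercovici and Voiculescu \cite[Section~5]{BV} in general. For
$\mu\in\M$ and sufficiently large $\beta$ there is an analytic function
$\phi_\mu$ on $\Gamma_{1,\beta}$, the Voiculescu transform, such that
$z+\phi_\mu(z)\in\C^+$ and
\begin{equation}\label{inv}
G_\mu(z+\phi_\mu(z))=\frac1z,\qquad \phi_\mu(z)=o(|z|)\quad\text{as }z\to\infty.
\end{equation}
It determines $\mu$. Translating $\mu$ by $a$ adds $a$ to $\phi_\mu$, and
$\phi_{\delta_a}=a$. For sufficiently large $\beta$,
\begin{equation}\label{add}
\phi_{\mu_1\boxplus\mu_2}=\phi_{\mu_1}+\phi_{\mu_2}\quad\text{on }\Gamma_{1,\beta}.
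\end{equation}
An analytic continuation of $\phi_\mu$ to a larger cone is unique, and we
denote it by the same symbol.

For $\alpha\in\R$ and a finite nonnegative measure $\nu$ on $\R$ we write
$\psi=(\alpha,\nu)$ if
\begin{equation}\label{LK}
\psi(z)=\alpha+\int_\R\frac{1+uz}{z-u}\,\nu(du),\qquad z\in\C^+.
\end{equation}
For fixed $z$ the integrand is bounded and continuous in $u$. By Stieltjes
inversion, $\psi$ determines the pair $(\alpha,\nu)$. A measure is
$\boxplus$-infinitely divisible if it is an $n$-fold free convolution power for
every $n$. The free L\'evy--Khintchine formula \cite[Theorem~5.10]{BV} says
that the Voiculescu transforms of these measures are exactly the functions
\eqref{LK}.

An array $\{\mu_{nk}:n\ge1,\ 1\le k\le k_n\}\subset\M$ is \emph{infinitesimal}
if $\max_k\mu_{nk}(\{|u|>\delta\})\to0$ as $n\to\infty$ for every $\delta>0$.
Given such an array and real numbers $a_n$, put
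$$
\mu^{(n)}:=\delta_{-a_n}\boxplus\mu_{n1}\boxplus\dots\boxplus\mu_{nk_n}.
$$
Fix any $\tau>0$. Let $a_{nk}:=\int_{(-\tau,\tau)}u\,\mu_{nk}(du)$, let
$\widehat\mu_{nk}$ be the translate of $\mu_{nk}$ by $-a_{nk}$, and define
$$
\nu_n(du):=\sum_{k=1}^{k_n}\frac{u^2}{1+u^2}\,\widehat\mu_{nk}(du),\qquad
\alpha_n:=\sum_{k=1}^{k_n}\Big(a_{nk}+\int_\R\frac{u}{1+u^2}\,
\widehat\mu_{nk}(du)\Big).
$$
The theorem to be proved is Theorem~2.1 of \cite{CG}. Its first part goes back
to \cite{BP00}.

\begin{theorem}\label{main}
{\rm(a)} The probability measures that occur as weak limits of sequences
$\mu^{(n)}$ formed from infinitesimal arrays are exactly the
$\boxplus$-infinitely divisible measures.

{\rm(b)} For a given infinitesimal array and given constants $a_n$, the
sequence $\mu^{(n)}$ converges weakly to some $\mu\in\M$ if and only if
\begin{equation}\label{cond}
\nu_n\to\nu\ \text{ weakly}\qquad\text{and}\qquad\alpha_n-a_n\to\alpha
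\end{equation}
for some finite nonnegative measure $\nu$ and some $\alpha\in\R$. In this case
$\phi_\mu=(\alpha,\nu)$. In particular, constants $a_n$ for which $\mu^{(n)}$
converges exist if and only if $\nu_n$ converges weakly, and they are then
exactly the sequences $a_n=\alpha_n-\alpha+o(1)$ with $\alpha\in\R$ arbitrary.
\end{theorem}

By the classical limit theorem (\cite[Chapter~4]{GK}, \cite[\S22]{L}),
condition \eqref{cond} is also necessary and sufficient for
$\delta_{-a_n}*\mu_{n1}*\dots*\mu_{nk_n}$ to converge weakly to the law
$\mu_*^{\alpha,\nu}$ with characteristic function
$$
\exp\Big\{i\alpha t+\int_\R\Big(e^{itu}-1-\frac{itu}{1+u^2}\Big)
\frac{1+u^2}{u^2}\,\nu(du)\Big\},
$$
where the integrand equals $-t^2/2$ at $u=0$. Hence, as in
\cite[Theorem~2.2]{CG}, the Bercovici--Pata correspondence for general arrays
follows at once.

\begin{corollary}
For an infinitesimal array, $\mu^{(n)}$ converges weakly to the measure with
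Voiculescu transform $(\alpha,\nu)$ if and only if
$\delta_{-a_n}*\mu_{n1}*\dots*\mu_{nk_n}$ converges weakly to
$\mu_*^{\alpha,\nu}$.
\end{corollary}

We deduce Theorem~\ref{main} from the following comparison of $\mu^{(n)}$ with
its accompanying infinitely divisible law. Put
$$
\ve_{nk}:=\int_\R\frac{u^2}{1+u^2}\,\widehat\mu_{nk}(du),\qquad
\ve_n:=\max_k\ve_{nk},
$$
so that $\sum_k\ve_{nk}=\nu_n(\R)$. The symbol $c(\tau)$ stands for positive
constants that depend only on $\tau$.

\begin{proposition}\label{key}
Let the array be infinitesimal and let $\psi_n:=(\alpha_n-a_n,\nu_n)$. Then
$\ve_n\to0$, and for all sufficiently large $n$ the function $\phi_{\mu^{(n)}}$
continues analytically to $\Gamma_{1,4}$, where
\begin{equation}\label{est}
|\phi_{\mu^{(n)}}(z)-\psi_n(z)|\le c(\tau)|z|\sum_{k=1}^{k_n}\ve_{nk}^2
\le c(\tau)\,\ve_n\,\nu_n(\R)\,|z|.
\end{equation}
\end{proposition}

Several ingredients of the proof are taken from earlier work. The idea of
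approximating $\phi_\mu$ by $zg_\mu$, with the help of Cauchy's estimate on
nested cones, is due to Bercovici and Pata \cite{BP99}. The elementary
relations \eqref{ker}, \eqref{tail} and \eqref{alg} below are also used there.
That $\phi_\mu$ is defined on a fixed cone when $\mu$ is close to $\delta_0$
was observed in \cite{BP00}. Lemma~\ref{centre} is a form of the classical
centering inequality, which was carried over to Cauchy transforms in
\cite[Section~4]{CG}. That section also contains a first order bound for
$\phi_\mu$ and an expansion of $1/G_\mu$ with a quadratic remainder. The fixed
point equation in Lemma~\ref{fix} is the familiar relation between the moment
series and the free cumulant series (see \cite{NS}). Our contribution is to
read off from this equation a quadratic bound for $\phi_\mu$ itself on a whole
cone, and to derive the entire theorem from \eqref{est}.

To see what is saved, consider the proof in \cite{BW}. It quotes three results:
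the existence of a common domain, the continuity theorem for Voiculescu
transforms, and the asymptotic formula of \cite{BP99}. None of them is assumed
here, and Lemmas~\ref{fix} and~\ref{cont} prove what we need in their place.
The proof in \cite{BW} then needs a lemma on sums with relative errors
(Lemma~2.4 there), correction terms $b_{nk}(y)$ in the centering estimate
(Lemma~3.1), a transfer of convergence and of the uniform condition $o(y)$ in
both directions (Lemma~3.2), and a normal family argument. These steps do not
occur below. Finally, \cite[Theorem~3.3]{BW} is stated for a limit already
known to be infinitely divisible, whereas here this is part of the conclusion.

\section{Auxiliary results}

The first lemma is the free counterpart of the bound for $\log(1+w)-w$.

\begin{lemma}\label{fix}
Let $\mu\in\M$ and $\beta>0$, and suppose that $|g_\mu|\le\eta\le1/8$ on
$\Gamma_{7,\beta/4}$. Then $\phi_\mu$ continues analytically to
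$\Gamma_{1,\beta}$, where
$$
|\phi_\mu(z)|\le\eta|z|\qquad\text{and}\qquad
|\phi_\mu(z)-zg_\mu(z)|\le4\eta^2|z|.
$$
\end{lemma}

\begin{proof}
Let $z\in\Gamma_{1,\beta}$. If $|t|\le1/2$, then $|tz|<\frac34\Im z$, and hence
$z+tz\in\Gamma_{7,\beta/4}$. Thus
$$
T(t):=g_\mu(z+tz)
$$
is analytic and bounded by $\eta$ for $|t|\le1/2$. By Cauchy's estimate,
$|T'|\le4\eta\le1/2$ on the disk $|t|\le1/4$. So $T$ is a contraction of this
disk into itself, and its unique fixed point $t(z)$ satisfies
$$
|t(z)|\le\eta,\qquad |t(z)-g_\mu(z)|=|T(t(z))-T(0)|\le4\eta^2.
$$
The function $t(z)$ is analytic, being the uniform limit of the iterates
$T^{\circ m}(0)$. The equation $T(t)=t$ is equivalent to $G_\mu(z+tz)=1/z$. By
\eqref{inv}, for large $z$ the number $\phi_\mu(z)/z$ solves this equation and
lies in the disk. Hence $zt(z)$ is the required continuation of $\phi_\mu$.
\end{proof}

To check the hypothesis of Lemma~\ref{fix} we use the bound
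\begin{equation}\label{ker}
\Big|\frac u{z-u}\Big|\le\min\Big\{9,\frac{|u|}{\Im z}\Big\},\qquad
u\in\R,\quad|\Re z|<7\Im z.
\end{equation}
It holds because $|z|\le8\Im z$ and $\Im z\le|z-u|$.

\begin{lemma}\label{centre}
Let $\mu\in\M$, suppose that $a:=\int_{(-\tau,\tau)}u\,\mu(du)$ satisfies
$|a|\le\tau/2$, and let $\widehat\mu$ be the translate of $\mu$ by $-a$. Then
$$
|g_{\widehat\mu}(z)|\le c(\tau)\int_\R\frac{u^2}{1+u^2}\,\widehat\mu(du),
\qquad z\in\Gamma_{7,1}.
$$
\end{lemma}

\begin{proof}
Let $X$ be a random variable with law $\mu$ and let $Y:=X-a$. Then
$g_{\widehat\mu}(z)=\E W$, where
$$
W:=\frac Y{z-Y}-\frac{X\mathbf 1_{\{|X|<\tau\}}-a}{z},
$$
since the second term has mean zero. If $|X|<\tau$, then $|Y|\le2\tau$ and
$|W|=Y^2/|z(z-Y)|\le Y^2$. If $|X|\ge\tau$, then $|Y|\ge\tau/2$, and
$|W|\le9+\tau$ by \eqref{ker}. In both cases $|W|\le c(\tau)Y^2/(1+Y^2)$.
\end{proof}

For $\psi=(\alpha,\nu)$ and $y\ge1$ put
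$$
I_\nu(y):=-\frac{\Im\psi(iy)}y=\int_\R\frac{1+u^2}{y^2+u^2}\,\nu(du).
$$
This function decreases to $0$ as $y\to\infty$. Bounding the integrand from
below gives
\begin{equation}\label{tail}
\nu(\R)\le y^2I_\nu(y),\qquad\nu(\{|u|>y\})\le2I_\nu(y).
\end{equation}
The last lemma takes us back from transforms to measures. It is a special case
of the continuity theorem of \cite{BV}, and we give a direct proof.

\begin{lemma}\label{cont}
Let $\psi_n=(\gamma_n,\sigma_n)$, where $\gamma_n\to\alpha$ and
$\sigma_n\to\nu$ weakly. Let $\rho_n\in\M$ be such that, for large $n$, the
function $\phi_{\rho_n}$ continues analytically to $\Gamma_{1,4}$ and satisfies
$|\phi_{\rho_n}(z)-\psi_n(z)|\le r_n|z|$ there, with $r_n\to0$. Then $\rho_n$
converges weakly to the measure $\mu\in\M$ with $\phi_\mu=(\alpha,\nu)$.
\end{lemma}

\begin{proof}
By \eqref{LK}, for every $y>4$,
$$
w_n(y):=iy+\phi_{\rho_n}(iy)\to w(y):=iy+\phi_\mu(iy).
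$$
Choose $y_0>4$ such that $I_\nu(y_0)<1/4$ and $G_\mu(w(y))=1/(iy)$ for
$y>y_0$. For all large $n$ we have $I_{\sigma_n}(y_0)+r_n<1/2$, and therefore
$$
\Im w_n(y)\ge y\big(1-I_{\sigma_n}(y)-r_n\big)>y/2\qquad\text{for all }y>y_0.
$$
So $G_{\rho_n}(w_n(y))$ is real analytic on $(y_0,\infty)$. By \eqref{inv} it
equals $1/(iy)$ for large $y$, hence for all $y>y_0$. Since
$|G_{\rho_n}'|\le1$ on the half-plane $\Im z\ge1$, we obtain, for $y>y_0$,
\begin{align*}
|G_{\rho_n}(w(y))-G_\mu(w(y))|&=|G_{\rho_n}(w(y))-G_{\rho_n}(w_n(y))|\\
&\le|w(y)-w_n(y)|\to0.
\end{align*}
Thus the Cauchy transform of any vague limit point of $\{\rho_n\}$ agrees with
$G_\mu$ on the nonconstant curve $w(y)$, $y>y_0$, and so on all of $\C^+$. It
follows that $\rho_n\to\mu$ vaguely. The convergence is weak because
$\mu(\R)=1$.
\end{proof}

\section{Additive free limit theorem}

We first add up the estimates for the individual measures, and then prove
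Theorem~\ref{main}.

\begin{proof}[Proof of Proposition~\ref{key}]
For every $\delta>0$ we have
$|a_{nk}|\le\delta+\tau\mu_{nk}(\{|u|>\delta\})$. Hence $\max_k|a_{nk}|\to0$,
the array $\{\widehat\mu_{nk}\}$ is infinitesimal, and $\ve_n\to0$. For large
$n$, Lemma~\ref{centre} therefore allows us to apply Lemma~\ref{fix} to every
$\widehat\mu_{nk}$, with $\beta=4$ and $\eta=c(\tau)\ve_{nk}$. This gives
\begin{equation}\label{one}
|\phi_{\widehat\mu_{nk}}(z)-zg_{\widehat\mu_{nk}}(z)|\le
c(\tau)\ve_{nk}^2|z|,\qquad z\in\Gamma_{1,4}.
\end{equation}
By \eqref{add} and by the identity
\begin{equation}\label{alg}
\frac{uz}{z-u}=\frac u{1+u^2}+\frac{1+uz}{z-u}\cdot\frac{u^2}{1+u^2}
\end{equation}
we have, respectively,
$$
\phi_{\mu^{(n)}}=-a_n+\sum_{k=1}^{k_n}\big(a_{nk}+\phi_{\widehat\mu_{nk}}\big),
\qquad
\psi_n=-a_n+\sum_{k=1}^{k_n}\big(a_{nk}+zg_{\widehat\mu_{nk}}\big).
$$
The first formula continues $\phi_{\mu^{(n)}}$ to $\Gamma_{1,4}$, and summing
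\eqref{one} over $k$ gives \eqref{est}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with (b).

\emph{Sufficiency.} If \eqref{cond} holds, then $\nu_n(\R)$ is bounded, so
$r_n:=c(\tau)\ve_n\nu_n(\R)\to0$. By \eqref{est} and Lemma~\ref{cont},
$\mu^{(n)}$ converges weakly to the measure $\mu$ with
$\phi_\mu=(\alpha,\nu)$.

\emph{Necessity.} Suppose that $\mu^{(n)}\to\mu\in\M$ weakly, and let
$0<\eta\le1/8$. By \eqref{ker}, for all $R,\beta>0$,
$$
|g_{\mu^{(n)}}(z)|\le9\mu^{(n)}(\{|u|>R\})+4R/\beta,\qquad
z\in\Gamma_{7,\beta/4}.
$$
Since $\{\mu^{(n)}\}$ is tight, we can choose $R$ and then $\beta\ge4$ so that
the right-hand side is at most $\eta$ for all $n$. Fix $y>\beta$.
Lemma~\ref{fix}, now applied to $\mu^{(n)}$ itself, gives
$|\phi_{\mu^{(n)}}(iy)|\le\eta y$. Together with \eqref{tail} and \eqref{est}
this yields, for large $n$,
\begin{equation}\label{absorb}
\frac{\nu_n(\R)}{y^2}\le I_{\nu_n}(y)\le\frac{|\psi_n(iy)|}y
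\le\eta+c(\tau)\ve_n\nu_n(\R).
\end{equation}
For large $n$ we also have $c(\tau)\ve_n\le1/(2y^2)$. Comparing the two ends of
\eqref{absorb}, we get $\nu_n(\R)\le2\eta y^2$, so the right-hand side of
\eqref{absorb} is at most $2\eta$. Hence, again by \eqref{tail},
$$
\nu_n(\R)\le2\eta y^2,\qquad\nu_n(\{|u|>y\})\le4\eta,\qquad
|\psi_n(iy)|\le2\eta y
$$
for all large $n$. Since $\eta$ may be arbitrarily small, the first two bounds
show that $\{\nu_n\}$ is bounded and tight. The first and the third, with
\eqref{LK}, show that $\{\alpha_n-a_n\}$ is bounded.

By Prokhorov's theorem, every subsequence has a further subsequence along which
\eqref{cond} holds for some pair $(\alpha,\nu)$. The sufficiency part, applied
to the corresponding rows, gives $\phi_\mu=(\alpha,\nu)$. The pair is therefore
the same for all subsequences, and \eqref{cond} holds for the whole sequence.
This proves (b).

It remains to prove (a). By (b), every limit $\mu$ has a Voiculescu transform
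of the form \eqref{LK}, so it is $\boxplus$-infinitely divisible. Conversely,
let $\phi_\mu=(\alpha,\nu)$ and define $\rho_n\in\M$ by
$\phi_{\rho_n}=(\alpha/n,\nu/n)$. Lemma~\ref{cont} with $r_n=0$ shows that
$\rho_n\to\delta_0$ weakly. Thus the array $\mu_{nk}:=\rho_n$, $1\le k\le n$,
is infinitesimal, and with $a_n=0$ we have $\mu^{(n)}=\mu$ for every $n$.
\end{proof}

\end{document}
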